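# A short proof of the sticky limit theorems on the kale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huckemann, Mattingly, Miller and Nolen found the limit laws of sample barycenters on a flat cone of angle greater than $2\pi$. We give a short proof of their trichotomy, their law of large numbers and their three central limit theorems, under their hypotheses. Once the cone is folded onto the plane, the sample barycenter minimizes the squared distance to a Euclidean sample mean plus a nonnegative penalty. The penalty needs only the law of large numbers. Comparison with a single test point then shows that, almost surely and to first order, the barycenter is an explicit function of that sample mean. This expansion requires only a first moment.

## 1. The theorem

Fix $\alpha>2\pi$. Angles lie in $\mathbb R/\alpha\mathbb Z$ and are represented in $(-\alpha/2,\alpha/2]$, so that $|t|$ is the distance from $t$ to $0$. Put
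$$
c(t)=\cos\min(|t|,\pi),\qquad
e(t)=(c(t),-c'(t))=\begin{cases}(\cos t,\sin t),&|t|\le\pi,\\(-1,0),&|t|\ge\pi.\end{cases}
$$
The function $c$ is even, and both $c$ and $c'$ are 1-Lipschitz.

The *kale* $\mathcal K$ consists of the points $(r,t)$ with radius $r\ge0$ and angle $t$, where all points of radius $0$ are identified with the apex $\mathbf 0$. Its metric is
$$
d\big((r,t),(R,\varphi)\big)^2=r^2+R^2-2rR\,c(t-\varphi).
$$
Positive scalars act on the radius. For a set $I$ of angles, let $C_I=\{(r,t):r\ge0,\ t\in I\}$.

Let $p=(R,\Theta)$ be a random point of $\mathcal K$ with $\mathbb ER<\infty$. As in [1], we assume throughout that its law is *nondegenerate*: it is not concentrated on the union of two closed rays at angular distance at least $\pi$. Let $p_i=(R_i,\Theta_i)$ be independent copies of $p$. Define
$$
m(t)=\mathbb E[R\,c(t-\Theta)],\qquad M=\max m,\qquad K=\{t:m(t)\ge0\}.
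$$
The *mean* $\bar b$ is the minimizer over $x=(r,t)$ of
$$
\mathbb E\big[d(x,p)^2-R^2\big]=r^2-2r\,m(t).\tag{1}
$$
Thus $\bar b=\mathbf 0$ if $M\le0$. Otherwise $\bar b$ has radius $M$ and its angle maximizes $m$. The *sample barycenter* $b_n$ is the mean of the empirical measure, that is, the minimizer of $\sum_{i\le n}d(x,p_i)^2$. Uniqueness of both is proved in Step 1 below.

When $M\ge0$, we choose the angle $0$ to be a maximizer of $m$, so that $\bar b=(M,0)$. When $M=0$, the set $K$ turns out to be an arc. Any of its points can then serve as the angle $0$, and [1] uses the midpoint. The *folding map* is
$$
F:\mathcal K\to\mathbb R^2,\qquad F(r,t)=r\,e(t).
$$
It maps $C_{[-\pi/2,\pi/2]}$ isometrically onto the closed right half-plane. We write $F^{-1}$ for the inverse of this restriction.

The limit laws are described by a map $H:\mathbb R^2\to\mathbb R^2$.

* If $M=0$, then $H$ is the nearest-point projection onto the convex sector $D=F(C_K)$.
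* If $M>0$, let $S_\pm=\{\varphi:|\varphi|>\pi\}\cup\{\mp\pi\}$. Put $\kappa(0)=0$ and
$$
\kappa(w)=\frac{\mathbb E[R\,\mathbf 1_{S_\pm}(\Theta)]}{M}\quad\text{for }\pm w>0,\qquad H(v,w)=\Big(v,\ \frac{w}{1+\kappa(w)}\Big).
$$
The numerator of $\kappa$ is called $w^\mp(\theta^*)$ in [1].

In both cases $H$ is continuous and positively homogeneous, and $|H(z)|\le|z|$. If $\mathbb ER^2<\infty$, let $Z$ be a centered Gaussian vector with the same covariance as $Fp$.

**Theorem A** ([1, Proposition 1.10 and Theorems 1.12–1.15]).

1. *Fully sticky case, $M<0$.* Almost surely $b_n=\mathbf 0$ for all large $n$. The law of $\sqrt n\,b_n$ converges in total variation to the point mass at $\mathbf 0$.

2. *Partly sticky case, $M=0$.* The set $K$ is a closed arc of length less than $\pi$, possibly a point. Almost surely $b_n\to\mathbf 0$, and for every open arc $I\supset K$ we have $b_n\in C_I$ for all large $n$. If $\mathbb ER^2<\infty$, then
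$$\sqrt n\,b_n\Rightarrow F^{-1}H(Z).$$

3. *Nonsticky case, $M>0$.* The set $K$ is a closed arc of length at most $\pi$, and $m$ is positive and strictly concave on its interior. Almost surely $b_n\to\bar b\ne\mathbf 0$. If $\mathbb ER^2<\infty$, then
$$\sqrt n\,(Fb_n-F\bar b)\Rightarrow H(Z).$$

In [1] the three cases are defined through $K$. The assertions about $K$ show that they agree with the three signs of $M$.

In case 2, $H$ fixes $D$, sends its polar cone to $0$, and projects the rest of the plane onto the bounding rays of $D$. These are the three components of the limit law in [1].

In case 3, $H$ has the continuous inverse $(v,w)\mapsto(v,(1+\kappa(w))w)$. So the conclusion is equivalent to $\sqrt n\,H^{-1}(Fb_n-F\bar b)\Rightarrow Z$, which is the form stated in [1].

## 2. Earlier proofs, and what is new

Theorem A followed the sticky limit theorems for open books [2]. Its proof occupies Sections 3–6 of [1], and it is the only direct proof of the full statement that I know. That proof derives and integrates a differential equation for the folded moments, and estimates how they change when the folding direction rotates. It then treats the two nontrivial central limit theorems separately. One uses a case analysis at the edges of the sector. The other uses an a priori rate for the angle of $b_n$ and a three-term expansion of a random integral.

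There are also results on larger classes of spaces.

* Barden and Le [3] treat orthant spaces, which include the kales with $\alpha\in\frac\pi2\mathbb Z$.
* Mattingly, Miller and Tran [4], in the last of a series of four papers, prove a central limit theorem on smoothly stratified spaces for measures that are "localized, immured and amenable".
* Lammers, Tran Van and Huckemann [5] characterize full stickiness on CAT($\kappa$) spaces.

These rest on substantially more geometry than is needed here.

The contribution of this note is a simpler proof of Theorem A. We fold the sample in one fixed direction, and obtain both nontrivial central limit theorems from one inequality, (8) below. The proof uses no differential equation, no empirical process theory, no argmin theorem and no CAT(0) theory. Its probabilistic inputs are the classical strong law, the central limit theorem in $\mathbb R^2$, continuous mapping and Slutsky's lemma.

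The argument gives the following stronger statement. The expansion in it is, to my knowledge, new.

**Theorem B.** *Let $M\ge0$, with no moment assumption beyond $\mathbb ER<\infty$. Put*
$$
u_n=Fb_n-F\bar b,\qquad z_n=\frac1n\sum_{i=1}^nFp_i-F\bar b .
$$
*Then $\mathbb Ez_n=0$, and $d(b_n,\bar b)=|u_n|\le2|z_n|$ for all $n$. Almost surely,*
$$
u_n=H(z_n)+o(|z_n|).
$$

**Credit.** The folding map and its contraction property, formula (1), and the use of uniform convergence in Step 3 come from [1]. All are proved again here. The difference between a squared distance and its tangent-space counterpart is, up to normalization, the "hugging function" that Le Gouic, Paris, Rigollet and Stromme [6] use to prove bounds like $|u_n|\le2|z_n|$. Comparing a minimizer with the minimizer of a convex approximating problem is a standard device in M-estimation; see Hjort and Pollard [7]. No result from these papers is assumed.

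## 3. Proof of Theorems A and B

### Step 1. The folding inequality

The map $e$ wraps $[-\pi,\pi]$ around the unit circle at unit speed and is constant elsewhere. So the angle between $e(t)$ and $e(\varphi)$ is at most $\min(|t-\varphi|,\pi)$. Taking cosines,
$$
\delta(t,\varphi):=e(t)\cdot e(\varphi)-c(t-\varphi)\ \ge\ 0,\qquad\text{and}\qquad\delta(0,\varphi)=0.\tag{2}
$$

Differentiation under the expectation gives $(m(s),m'(s))=\mathbb E[R\,e(\Theta-s)]$. Put $\varphi=\Theta-s$ in (2), multiply by $R$ and take expectations:
$$
m(s+t)\le e(t)\cdot(m(s),m'(s))\qquad\text{for all }s,t.\tag{3}
$$
Suppose $M\ge0$. At the maximizer $s=0$ we have $m'(0)=0$, so
$$
\mathbb E\,Fp=(M,0)=F\bar b\qquad\text{and}\qquad m(t)\le M\,c(t).\tag{4}
$$
If $M>0$, it follows that the maximizer of $m$ is unique and that $K\subset[-\pi/2,\pi/2]$.

By (1), the mean is therefore always unique. Nondegeneracy was not used, so this applies to empirical measures too. Hence $b_n$ is unique, and so it is a continuous, in particular measurable, function of the sample.

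### Step 2. The shape of $K$

Suppose first that $M=0$, and let $t\in K$. By (4), $\mathbb E[R\,\delta(t,\Theta)]=e(t)\cdot\mathbb E\,Fp-m(t)=0$. Since $\delta\ge0$,
$$
R\,\delta(t,\Theta)=0\quad\text{almost surely, for each }t\in K.\tag{5}
$$

We claim that $|t|<\pi$. Otherwise $\delta(t,\Theta)=-c(\Theta)-c(t-\Theta)$, so almost surely on $\{R>0\}$,
$$
\min(|\Theta|,\pi)+\min(|t-\Theta|,\pi)=\pi .
$$
This means that either $\Theta\in\{0,t\}$, or $t=\pm\pi$ and $\Theta$ lies strictly between $0$ and $t$. The second coordinate of $Fp$ vanishes under the first alternative, and is nonzero with a fixed sign under the second. Its expectation is zero by (4). Hence $p\in C_{\{0,t\}}$ almost surely, contradicting nondegeneracy. This proves the claim. Since any point of $K$ can serve as the angle $0$, any two points of $K$ are at distance less than $\pi$.

Now let $M\ge0$. Adding (3) for $t$ and $-t$ gives
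$$
m(s+t)+m(s-t)\le2\,m(s)\cos t\qquad(|t|\le\pi).\tag{6}
$$
So $K$ contains the midpoint of any two of its points at distance less than $\pi$. Being closed, it contains the arc between them. As $0\in K\subset(-\pi,\pi)$, the set $K$ is a closed interval. Its length is less than $\pi$ if $M=0$, by the previous paragraph, and at most $\pi$ if $M>0$, by Step 1.

By (6), $m$ is midpoint concave on $K$, and hence concave there. If $M>0$, it is therefore positive on the interior of $K$, and there (6) makes the concavity strict.

### Step 3. The laws of large numbers

Let $m_n(t)=\frac1n\sum_{i\le n}R_i\,c(t-\Theta_i)$, and let $\theta_n$ be a maximizer of $m_n$. By (1),
$$b_n=\big(\max\{m_n(\theta_n),0\},\ \theta_n\big).$$
By the strong law, almost surely $m_n\to m$ on a countable dense set, and the Lipschitz bounds $\frac1n\sum_{i\le n}R_i$ of the $m_n$ stay bounded. So $m_n\to m$ uniformly. Since the circle of angles is compact,
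$$
m_n(\theta_n)\to M\qquad\text{and}\qquad\operatorname{dist}\big(\theta_n,\{m=M\}\big)\to0 .
$$
This gives every almost sure assertion of Theorem A. If $M<0$, it also gives $\mathbb P(b_n\ne\mathbf 0)\to0$, which is the convergence in total variation.

### Step 4. Comparison with one test point

We now prove Theorem B, so let $M\ge0$. By (4), $\mathbb Ez_n=0$, and so $z_n\to0$ almost surely. For $x=(r,t)$, define the penalty
$$
\Delta_n(x)=\frac1n\sum_{i=1}^n\Big(d(x,p_i)^2-|Fx-Fp_i|^2\Big)=\frac{2r}n\sum_{i=1}^nR_i\,\delta(t,\Theta_i)\ \ge\ 0 .
$$
Up to a term independent of $x$, the average $\frac1n\sum_i|Fx-Fp_i|^2$ equals $|Fx-F\bar b-z_n|^2$. So the minimality of $b_n$ says that
$$
|u_n-z_n|^2+\Delta_n(b_n)\le|Fx-F\bar b-z_n|^2+\Delta_n(x)\qquad\text{for all }x\in\mathcal K.\tag{7}
$$
Since $\delta(0,\cdot)=0$, we have $\Delta_n(\bar b)=0$ and $d(b_n,\bar b)=|u_n|$. Taking $x=\bar b$ in (7) gives $|u_n-z_n|\le|z_n|$, and hence $|u_n|\le2|z_n|$.

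Put $h_n=H(z_n)$. Our test point is $a_n=F^{-1}(F\bar b+h_n)$, which is defined for all large $n$ and tends to $\bar b$. Taking $x=a_n$ in (7) and expanding the squares gives
$$
\boxed{\ |u_n-h_n|^2\le2\,(z_n-h_n)\cdot(u_n-h_n)+\Delta_n(a_n)-\Delta_n(b_n).\ }\tag{8}
$$
It remains to show that the right side is almost surely at most $o(|z_n|^2)$.

**The case $M=0$.** Apply (5) to every $p_i$ and to a countable dense set of $t\in K$. By continuity, almost surely every $\Delta_n$ vanishes on $C_K$. Since $a_n\in C_K$, we get $\Delta_n(a_n)-\Delta_n(b_n)\le0$.

Because $h_n$ is the projection of $z_n$ onto the convex set $D$, which contains $0$, we have $|z_n-h_n|\le|z_n|$ and $(z_n-h_n)\cdot(y-h_n)\le0$ for all $y\in D$. Take $y$ to be the point of $D$ nearest to $u_n=|u_n|\,e(\theta_n)$. Then (8) gives
$$
|u_n-h_n|^2\le2\,|z_n|\,|u_n-y|\le2\,|z_n|\,|u_n|\operatorname{dist}(\theta_n,K)\le4\,|z_n|^2\operatorname{dist}(\theta_n,K).
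$$
This is $o(|z_n|^2)$ by Step 3.

**The case $M>0$.** Let $\psi(v,w)=\kappa(w)w^2$. We claim that almost surely, for every sequence $x_n\to\bar b$,
$$
\Delta_n(x_n)=\psi(Fx_n-F\bar b)+o\big(|Fx_n-F\bar b|^2\big).\tag{9}
$$
The function $\psi$ is convex and $C^1$, and the definition of $H$ says that $2(z_n-h_n)=\nabla\psi(h_n)$. So (8), together with (9) for the sequences $a_n$ and $b_n$, gives
$$
|u_n-h_n|^2\le\big[\nabla\psi(h_n)\cdot(u_n-h_n)+\psi(h_n)-\psi(u_n)\big]+o(|z_n|^2).
$$
The bracket is nonpositive by convexity, as required.

To prove (9), let $0<\varepsilon<\min(\pi,\alpha-2\pi)$ and $J_\varepsilon=\{\varphi:0<\big||\varphi|-\pi\big|<\varepsilon\}$. For $0<\pm t\le\varepsilon$ we have
$$
\big|\delta(t,\varphi)-(1-\cos t)\,\mathbf 1_{S_\pm}(\varphi)\big|\le t^2\,\mathbf 1_{J_\varepsilon}(\varphi).\tag{10}
$$
Indeed:

* If $\varphi\in S_\pm\setminus J_\varepsilon$, then $|\varphi|\ge\pi$ and $|t-\varphi|\ge\pi$, so $\delta(t,\varphi)=1-\cos t$.
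* If $\varphi\notin S_\pm\cup J_\varepsilon$, then the real numbers $\varphi$ and $t-\varphi$ lie in $[-\pi,\pi]$, so $\delta(t,\varphi)=0$ by the addition formula for the cosine.
* If $\varphi\in J_\varepsilon$, then both terms on the left of (10) lie in $[0,t^2]$. For $\delta$, this holds because $\delta(\cdot,\varphi)$ has a 2-Lipschitz derivative on $(-\pi,\pi)$ and, by (2), attains its minimum value $0$ at $t=0$.

Work on the almost sure event on which the strong law holds for $R\,\mathbf 1_{S_\pm}(\Theta)$ and for $R\,\mathbf 1_{J_\varepsilon}(\Theta)$ with every rational $\varepsilon$ in the above range. The sets $J_\varepsilon$ decrease to the empty set as $\varepsilon\downarrow0$, so $\mathbb E[R\,\mathbf 1_{J_\varepsilon}(\Theta)]\to0$.

Let $x_n=(r_n,t_n)\to(M,0)$. Apply (10) at $(t_n,\Theta_i)$, multiply by $2r_nR_i$ and average over $i\le n$. Letting first $n\to\infty$ and then $\varepsilon\to0$, we obtain
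$$
\Delta_n(x_n)=2r_n(1-\cos t_n)\,M\kappa(t_n)+o(t_n^2)=\kappa(t_n)\,(Mt_n)^2+o(t_n^2).
$$
(When $t_n=0$, all terms vanish.) The second coordinate of $Fx_n-F\bar b$ is $r_n\sin t_n=(M+o(1))\,t_n$, so this is (9). Theorem B is proved.

### Step 5. The central limit theorems

Let $M\ge0$ and $\mathbb ER^2<\infty$. The central limit theorem in $\mathbb R^2$ gives $\sqrt n\,z_n\Rightarrow Z$. By Theorem B and the homogeneity of $H$,
$$
\sqrt n\,u_n-H(\sqrt n\,z_n)\to0\quad\text{in probability}.
$$
Hence $\sqrt n\,u_n\Rightarrow H(Z)$, which completes case 3.

In case 2 we take the angle $0$ at the midpoint of $K$, as in [1], so that $K\subset(-\pi/2,\pi/2)$. By Step 3, almost surely $b_n$ eventually lies in $C_{[-\pi/2,\pi/2]}$, where $F$ is an isometry. Therefore $d\big(\sqrt n\,b_n,\,F^{-1}H(\sqrt n\,z_n)\big)\to0$ in probability, and $\sqrt n\,b_n\Rightarrow F^{-1}H(Z)$. (For another choice of $0\in K$, replace $[-\pi/2,\pi/2]$ here and in the definition of $F^{-1}$ by the arc of length $\pi$ with the same midpoint as $K$.) Theorem A is proved. ∎

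## 4. Further consequences

Let $M\ge0$. Theorem B transfers other limit theorems from the Euclidean mean $z_n$ to the barycenter.

**Heavy tails.** If $\gamma_nz_n\Rightarrow W$ for some constants $\gamma_n>0$, then the argument of Step 5 gives $\gamma_nu_n\Rightarrow H(W)$. This includes stable limits of index between $1$ and $2$.

**Dependent samples.** Steps 1–4 use independence only through the strong law for countably many integrable functions of $p$. By Birkhoff's ergodic theorem, Theorem B and the almost sure assertions of Theorem A hold for every stationary ergodic sequence $(p_i)$ whose marginal law is that of $p$.

**Mean squared error.** For independent samples with $\mathbb ER^2<\infty$,
$$
n\,\mathbb E\,d(b_n,\bar b)^2\to\mathbb E|H(Z)|^2 .
$$
Indeed, the nonnegative variables $n|z_n|^2$ converge in law to $|Z|^2$ and have the same expectation as $|Z|^2$, so they are uniformly integrable. The variables $n\,d(b_n,\bar b)^2\le4n|z_n|^2$ are then uniformly integrable too, and they converge in law to $|H(Z)|^2$.
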